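\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\numberwithin{equation}{section}

\def\ff{{\boldsymbol{f}}}

\begin{document}

\title[A short proof of a norm equivalence]{A short proof of Park's equivalence of (quasi-)norms on a vector-valued function space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Park showed that the Triebel-Lizorkin (quasi-)norm with $p=\infty$ of a sequence of band-limited functions is comparable to an $L^{\infty}(l^q)$ norm, once each dyadic cube is replaced by a suitable large subset. We give a short, self-contained proof of this theorem in its full range. Jensen's inequality and Tonelli's theorem take the place of the maximal inequalities in the original argument, and the subsets are defined by an explicit formula without medians.
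\end{abstract}

\maketitle

\section{Introduction}\label{introduction}

For $1<p<\infty$ the $L^p$ norm of a function is comparable to the $L^p(l^2)$ norm of its Littlewood-Paley pieces, so that products of such pieces can be estimated by H\"older's inequality. The $BMO$ norm is described instead by a Carleson condition, to which H\"older's inequality does not apply directly. Park \cite{Park} converted this condition into an $L^{\infty}(l^2)$ bound and deduced $BMO$-type estimates for multilinear multipliers and pseudo-differential operators. The purpose of this note is to give an elementary proof of the norm equivalence behind those estimates.

\subsection{Equivalence of (quasi-)norms}

We write $\mathcal{D}_k$ for the family of half-open dyadic cubes $Q\subset\mathbb{R}^d$ of side length $l(Q)=2^{-k}$, and $\mathcal{D}:=\bigcup_{k\in\mathbb{Z}}\mathcal{D}_k$. The model for the equivalence is a result of Frazier and Jawerth \cite[Section 5]{Fr_Ja} on numerical sequences, which we recall for comparison only.

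\begin{theoremA}
Let $0<q<\infty$ and $0<\gamma<1$. For nonnegative numbers $\{a_Q\}_{Q\in\mathcal{D}}$,
\begin{equation*}
\sup_{P\in\mathcal{D}}\frac{1}{|P|}\sum_{Q\subset P}a_Q^q|Q|\approx \inf\Big\Vert \sum_{Q\in\mathcal{D}}a_Q^q\chi_{S_Q}\Big\Vert_{L^{\infty}},
\end{equation*}
the infimum running over all choices of measurable $S_Q\subset Q$ with $|S_Q|>(1-\gamma)|Q|$.
\end{theoremA}

Park's theorem concerns sequences of functions. A tempered distribution belongs to $\mathcal{E}(r)$ if its Fourier transform is supported in $\{|\xi|\leq 2r\}$. It is then a smooth function, each of whose derivatives has at most polynomial growth. For $\sigma>0$ and $0<t\leq\infty$ put
\begin{equation*}
\mathfrak{M}_{\sigma,2^k}^{t}f(x):=2^{kd/t}\Big\Vert \frac{f(x-\cdot)}{(1+2^k|\cdot|)^{\sigma}}\Big\Vert_{L^t};
\end{equation*}
the case $t=\infty$ is the Peetre maximal function. For $\ff=\{f_k\}_{k\in\mathbb{Z}}$, $0<q<\infty$, and $\mu\in\mathbb{Z}$ put
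\begin{equation*}
\mathcal{N}_{\mu}(\ff):=\sup_{P\in\mathcal{D},\,l(P)\leq 2^{-\mu}}\Big(\frac{1}{|P|}\int_P\sum_{k=-\log_2 l(P)}^{\infty}|f_k(x)|^q\,dx\Big)^{1/q}.
\end{equation*}
The following is \cite[Theorem 1.1]{Park}, with the dependence on $\gamma$ written out.

\begin{theorem}\label{main}
Let $0<q<\infty$, $\sigma>d/t>d/q$, $0<\gamma<1$, and $A>0$, and let $f_k\in\mathcal{E}(A2^k)$ for all $k\in\mathbb{Z}$. Then every $Q\in\mathcal{D}$ has a proper measurable subset $S_Q$, determined by $\gamma,q,\sigma,t,\ff$, such that $|S_Q|>(1-\gamma)|Q|$ and, for all $\mu\in\mathbb{Z}$,
\begin{align}\label{mainest}
(1-\gamma)^{1/q}\mathcal{N}_{\mu}(\ff)
&\lesssim \Big\Vert\Big\{\sum_{Q\in\mathcal{D}_k}\Big(\inf_{y\in Q}\mathfrak{M}_{\sigma,2^k}^tf_k(y)\Big)\chi_{S_Q}\Big\}_{k\geq\mu}\Big\Vert_{L^{\infty}(l^q)}\\
&\lesssim \gamma^{-1/q}\mathcal{N}_{\mu}(\ff).\nonumber
\end{align}
The implicit constants depend only on $d,q,\sigma,t,A$.
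\end{theorem}

Neither side is assumed to be finite. Since the sets $S_Q$ do not depend on $\mu$, monotone convergence allows us to let $\mu\to-\infty$ in \eqref{mainest}. In particular, let $\phi$ be a Schwartz function with $\widehat{\phi}$ supported in $\{1/4\leq|\xi|\leq 1\}$ and $\sum_{k\in\mathbb{Z}}\widehat{\phi}(2^{-k}\xi)=1$ for $\xi\neq0$, and let $\phi_k:=2^{kd}\phi(2^k\cdot)$. The classical identification $BMO=\dot{F}_{\infty}^{0,2}$ (see \cite{Fr_Ja}) says that $\Vert f\Vert_{BMO}\approx\sup_{\mu}\mathcal{N}_{\mu}(\{\phi_k\ast f\}_k)$ with $q=2$, and we recover \cite[Corollary 1.2]{Park}.

\begin{corollary}\label{bmo}
Let $\sigma>d/t>d/2$, $0<\gamma<1$, and $f\in BMO$. There are proper measurable subsets $S_Q\subset Q$ with $|S_Q|>(1-\gamma)|Q|$ for which
\begin{equation*}
\Vert f\Vert_{BMO}\approx_{\gamma}\Big\Vert\Big\{\sum_{Q\in\mathcal{D}_k}\Big(\inf_{y\in Q}\mathfrak{M}_{\sigma,2^k}^t(\phi_k\ast f)(y)\Big)\chi_{S_Q}\Big\}_{k\in\mathbb{Z}}\Big\Vert_{L^{\infty}(l^2)}.
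\end{equation*}
\end{corollary}

\subsection{The method and earlier work}

The proof in \cite{Park}, the only one we know of, majorizes $\mathfrak{M}_{\sigma,2^k}^t$ by a modified Hardy-Littlewood operator $\mathcal{M}_t^{k,\epsilon}$. It then invokes the main theorem of \cite{Park1}, a Carleson-type inequality for that operator, whose proof rests on a sampling expansion of $f_k$, the Hardy-Littlewood maximal theorem, and a decomposition into several regions. Finally, $S_Q$ is constructed as in \cite{Fr_Ja} from the $\gamma$-medians of discretized $l^q$ sums and a maximal function of these medians.

We work instead with the tails
\begin{equation}\label{tail}
T_k(x):=\sum_{j=k}^{\infty}\big(\mathfrak{M}_{\sigma,2^j}^tf_j(x)\big)^q .
\end{equation}
Because $t<q$, Jensen's inequality bounds the $j$th term by a convolution that is \emph{linear} in $|f_j|^q$. The mean of $T_k$ over a cube $Q\in\mathcal{D}_k$ can therefore be estimated by changing the order of integration, with no maximal theorem and no Fourier analysis. We let $S_Q$ be the part of $Q$ where $T_k$ is at most $2/\gamma$ times this mean. The Fourier support of $f_k$ enters only once, in the lower estimate.

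The individual devices are known; the contribution of this note is the shorter route through them. Cutting off a sum at the first scale where its tail is under control is the stopping time of Fefferman and Stein \cite{Fe_St} and Coifman, Meyer, and Stein \cite{Co_Me_St}, and it is used in dyadic form in \cite{Fr_Ja, Park}. Estimates for the Peetre maximal function at $p=\infty$ go back to Bui and Taibleson \cite{Bu_Ta}. The closest work to our Lemma \ref{average} that we know is that of Koppensteiner, van Velthoven, and Voigtlaender \cite{Ko_Ve_Vo}. They bound the Peetre maximal function by a convolution like the one in \eqref{jensen}, by means of a sub-mean-value inequality, and combine this with maximal inequalities. Lemma \ref{local} is a standard local form of Nikolskii's inequality (cf.\ \cite[Chapter 1]{Tr}), and we include its classical proof.

Section \ref{preliminary} contains these two lemmas, and Section \ref{proofsection} the proof of Theorem \ref{main}.

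Throughout, $X\lesssim Y$ means $X\leq CY$ with $C$ depending at most on $d,q,\sigma,t,A$, and $X\approx Y$ means that the two are comparable (in Theorem A and Corollary \ref{bmo} the constants also depend on $\gamma$ and, in the latter, on $\phi$). Nonnegative quantities take values in $[0,\infty]$, with $\infty\cdot 0=0$.

\section{Preliminaries}\label{preliminary}

\subsection{The mean of a tail}

The first lemma holds for arbitrary measurable functions $f_j$.

\begin{lemma}\label{average}
Let $0<t\leq q<\infty$ and $\sigma>d/t$. For $k\in\mathbb{Z}$ and $Q\in\mathcal{D}_k$,
\begin{equation*}
\frac{1}{|Q|}\int_QT_k(x)\,dx\lesssim\mathcal{N}_k(\ff)^q.
\end{equation*}
\end{lemma}

\begin{proof}
Let $w_j(z):=2^{jd}(1+2^j|z|)^{-\sigma t}$. Its integral $c$ is finite, as $\sigma t>d$, and independent of $j$. Jensen's inequality for the probability density $w_j/c$ gives
\begin{equation}\label{jensen}
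\big(\mathfrak{M}_{\sigma,2^j}^tf_j\big)^q=\big(w_j\ast|f_j|^t\big)^{q/t}\leq c^{q/t-1}\,w_j\ast|f_j|^q.
\end{equation}
The cubes $Q_m:=Q+2^{-k}m$, $m\in\mathbb{Z}^d$, belong to $\mathcal{D}_k$ and tile $\mathbb{R}^d$. For $j\geq k$ and $y\in Q_m$ we have
\begin{equation}\label{kernel}
\int_Qw_j(x-y)\,dx\lesssim(1+|m|)^{-\sigma t}.
\end{equation}
Indeed, if $|m|\leq2\sqrt{d}$, it suffices that the integral is at most $c$. Otherwise $2^k|x-y|\geq|m|/2$ for all $x\in Q$, and the integral is at most $2^{(j-k)(d-\sigma t)}(|m|/2)^{-\sigma t}\leq(|m|/2)^{-\sigma t}$. By \eqref{jensen}, Tonelli's theorem, and \eqref{kernel},
\begin{equation*}
\int_QT_k(x)\,dx\lesssim\sum_{m\in\mathbb{Z}^d}(1+|m|)^{-\sigma t}\int_{Q_m}\sum_{j=k}^{\infty}|f_j(y)|^q\,dy\lesssim|Q|\,\mathcal{N}_k(\ff)^q.\qedhere
\end{equation*}
\end{proof}

\subsection{A local Nikolskii inequality}

\begin{lemma}\label{local}
Let $0<t<\infty$, $\sigma>0$, $f\in\mathcal{E}(A2^k)$, and $Q\in\mathcal{D}_k$. Then
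\begin{equation*}
|f(x)|\lesssim\mathfrak{M}_{\sigma,2^k}^tf(y)\qquad\text{for all }x,y\in Q.
\end{equation*}
\end{lemma}

\begin{proof}
Fix a Schwartz function $\psi$ with $|\psi|\geq1$ on $[-1,1]^d$ and $\widehat{\psi}$ supported in the unit ball. (Dilate any Schwartz function with $\psi(0)=2$ and compactly supported Fourier transform.) Set $g(z):=\psi(z)f(y-2^{-k}z)$ and $n:=\lceil t\rceil$. Then $g$ is a Schwartz function, and the Fourier transform of $g^n$ is supported in $B:=\{|\xi|\leq n(2A+1)\}$. By Fourier inversion,
\begin{equation*}
\Vert g\Vert_{L^{\infty}}^n\leq\int_B\big|\widehat{g^n}(\xi)\big|\,d\xi\leq|B|\,\Vert g^n\Vert_{L^1}\leq|B|\,\Vert g\Vert_{L^{\infty}}^{n-t}\Vert g\Vert_{L^t}^t .
\end{equation*}
As $g$ is bounded, it follows that $\Vert g\Vert_{L^{\infty}}\lesssim\Vert g\Vert_{L^t}$. Now $2^k(y-x)\in[-1,1]^d$ and $|\psi(z)|\lesssim(1+|z|)^{-\sigma}$, so
\begin{equation*}
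|f(x)|\leq\big|g\big(2^k(y-x)\big)\big|\lesssim\Vert g\Vert_{L^t}\lesssim\mathfrak{M}_{\sigma,2^k}^tf(y).\qedhere
\end{equation*}
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofsection}

For $Q\in\mathcal{D}_k$ with center $c_Q$ define
\begin{equation}\label{sq}
S_Q:=\Big\{x\in Q\setminus\{c_Q\}:\ T_k(x)\leq\frac{2}{\gamma|Q|}\int_QT_k(y)\,dy\Big\}.
\end{equation}
The center is removed only to make the subset proper. If the integral in \eqref{sq} is $0$ or $\infty$, then $Q\setminus S_Q$ is a null set. Otherwise $|Q\setminus S_Q|\leq\gamma|Q|/2$ by Chebyshev's inequality. In all cases $|S_Q|>(1-\gamma)|Q|$.

Fix $\mu\in\mathbb{Z}$ and write
\begin{equation*}
a_Q:=\inf_{y\in Q}\mathfrak{M}_{\sigma,2^k}^tf_k(y)\quad(Q\in\mathcal{D}_k),\qquad F:=\sum_{k=\mu}^{\infty}\sum_{Q\in\mathcal{D}_k}a_Q^q\chi_{S_Q}.
\end{equation*}
The cubes in $\mathcal{D}_k$ being disjoint, the $L^{\infty}(l^q)$ norm in \eqref{mainest} equals $\Vert F\Vert_{L^{\infty}}^{1/q}$.

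\subsection{The upper estimate}
Suppose $F(x)\neq0$, and let $k\geq\mu$ be the least index for which $x\in S_Q$ for some $Q\in\mathcal{D}_k$. The generations before $k$ contribute nothing to $F(x)$, and each generation $j\geq k$ contributes at most $(\mathfrak{M}_{\sigma,2^j}^tf_j(x))^q$. Hence \eqref{sq} and Lemma \ref{average} give
\begin{equation*}
F(x)\leq T_k(x)\leq\frac{2}{\gamma|Q|}\int_QT_k(y)\,dy\lesssim\gamma^{-1}\mathcal{N}_k(\ff)^q\leq\gamma^{-1}\mathcal{N}_{\mu}(\ff)^q.
\end{equation*}

\subsection{The lower estimate}
Let $P\in\mathcal{D}_{\nu}$ with $\nu\geq\mu$. Lemma \ref{local} shows that $|f_k|\lesssim a_Q$ on each $Q\in\mathcal{D}_k$. Summing over the dyadic subcubes of $P$, we obtain
\begin{equation*}
(1-\gamma)\int_P\sum_{k=\nu}^{\infty}|f_k(x)|^q\,dx\lesssim\sum_{Q\subset P}a_Q^q(1-\gamma)|Q|\leq\sum_{Q\subset P}a_Q^q|S_Q|\leq\int_PF(x)\,dx.
\end{equation*}
Dividing by $|P|$ and taking the supremum over $P$ yields $(1-\gamma)\mathcal{N}_{\mu}(\ff)^q\lesssim\Vert F\Vert_{L^{\infty}}$. This proves Theorem \ref{main}. \qed

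\medskip

Both estimates persist when $S_Q$ is replaced by a measurable subset of measure greater than $(1-\gamma)|Q|$, so one may also arrange that $|S_Q|<|Q|$. The same argument covers the complementary range of $t$ treated in \cite[Corollary 3.4]{Park}.

\begin{corollary}
Theorem \ref{main} remains true for $q\leq t\leq\infty$ and $\sigma>d/q$.
\end{corollary}

\begin{proof}
The proof above uses only the conclusions of the two lemmas. Lemma \ref{local} is available for all finite $t$, and it is immediate for $t=\infty$ because $2^k|x-y|\leq\sqrt{d}$. Lemma \ref{average} includes $t=q$, so it is enough to check that $\mathfrak{M}_{\sigma,2^k}^tf_k\lesssim\mathfrak{M}_{\sigma,2^k}^qf_k$. By Lemma \ref{local} and the inequality $1+|u+v|\leq(1+|u|)(1+|v|)$,
\begin{equation*}
|f_k(x-y)|\lesssim\mathfrak{M}_{\sigma,2^k}^qf_k(x-y)\leq(1+2^k|y|)^{\sigma}\,\mathfrak{M}_{\sigma,2^k}^qf_k(x).
\end{equation*}
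This settles $t=\infty$, and the other values of $t$ follow from
\begin{equation*}
\mathfrak{M}_{\sigma,2^k}^tf_k\leq\big(\mathfrak{M}_{\sigma,2^k}^{\infty}f_k\big)^{1-q/t}\big(\mathfrak{M}_{\sigma,2^k}^qf_k\big)^{q/t}.\qedhere
\end{equation*}
\end{proof}

\end{document}
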